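\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\Irr}{\op{Irr}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\Inn}{\op{Inn}}
\newcommand{\GL}{\op{GL}}
\newcommand{\SL}{\op{SL}}
\newcommand{\PSL}{\op{PSL}}
\newcommand{\ce}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\no}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\ze}[1]{\mathbf{Z}(#1)}
\newcommand{\fit}[1]{\mathbf{F}(#1)}
\newcommand{\gfit}[1]{\mathbf{F}^*(#1)}
\newcommand{\rad}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
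\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf On zeros of irreducible characters lying in the principal block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $G$ be a finite group and let $p\geq 5$ be a prime. We study the $p$-elements of $G$ on which no irreducible character of the principal $p$-block vanishes. We prove that, modulo $\rad{p'}{G}$, they lie in the generalised Fitting subgroup. If all $p$-elements of a normal subgroup $N$ have this property, then we show that each non-abelian composition factor of $N$ has abelian Sylow $p$-subgroups, with the possible exception of sporadic groups and of certain linear and unitary groups of dimension $p$. Away from these groups, we obtain a version of Brauer's height zero conjecture for principal blocks in which zeros take the place of degrees.
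\end{abstract}

\section{Introduction}

All groups in this paper are finite, apart from the algebraic ones. By a theorem of Burnside, the rows of a character table that contain a zero are exactly those of the non-linear characters. The columns are harder to understand. An element $x$ of a group $G$ is called \emph{non-vanishing} in $G$ if $\chi(x)\neq0$ for all $\chi\in\Irr(G)$. I.M. Isaacs, G. Navarro and T.R. Wolf conjectured in \cite{INW} that the non-vanishing elements of a soluble group lie in its Fitting subgroup $\fit{G}$. This has recently been proved by Q. Yan and J. Zhang \cite{YZ} and by D. Rossi \cite{R}. In an arbitrary group, the same conclusion holds for elements of order coprime to $6$, by a theorem of S. Dolfi, G. Navarro, E. Pacifici, L. Sanus and P.H. Tiep \cite{DNPST}.

Let $p$ be a prime. A character of $p'$-degree never vanishes on a $p$-element, so the absence of zeros on $p$-elements is a weak form of the hypothesis of the It\^o--Michler theorem. It still forces a Sylow $p$-subgroup to be normal \cite{DPSS}, even if only the constituents of the permutation character on that subgroup are used \cite{MN12}. M.J. Felipe, N. Grittini and V. Sotomayor \cite{FGS} extended this to normal subgroups: if all $p$-elements of $N\unlhd G$ are non-vanishing in $G$, then $N$ has a normal Sylow $p$-subgroup.

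The block form of the It\^o--Michler theorem is Brauer's height zero conjecture, now a theorem \cite{KM,MNST}. For the principal $p$-block $B_0(G)$, it says that $G$ has abelian Sylow $p$-subgroups if and only if all characters in $B_0(G)$ have $p'$-degree \cite{KM,MN21}. We do not know of any block form of the results on zeros, and our aim is to provide one. We say that $x\in G$ is \emph{$B_0$-non-vanishing} in $G$ if $\chi(x)\neq0$ for every irreducible character $\chi$ in $B_0(G)$. These characters have $\rad{p'}{G}$ in their kernels, so we can only expect information about $G/\rad{p'}{G}$. Our first result locates such elements.

\begin{theoremletters}\label{A}
Let $p\geq5$ be a prime, and let $x$ be a $B_0$-non-vanishing $p$-element of a group $G$. Then $x\rad{p'}{G}$ lies in the generalised Fitting subgroup $\gfit{G/\rad{p'}{G}}$.

More generally, the same is true of the $p$-part of any $B_0$-non-vanishing element of order coprime to $6$.
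\end{theoremletters}

In contrast to \cite{DNPST}, the Fitting subgroup is not large enough here (see Example \ref{ex}). In most cases we can also say where the elements lie inside the components.

\begin{theoremletters}\label{B}
Let $p\geq5$ be a prime, and let $G$ be a group with $\rad{p'}{G}=1$. Assume that those composition factors of $G$ which are sporadic, or of Lie type in characteristic $p$, have abelian Sylow $p$-subgroups. Then there is a $p$-subgroup $A$ with $\rad{p}{G}\leqslant A\leqslant\gfit{G}$ such that $A/\rad{p}{G}$ is abelian and every $B_0$-non-vanishing $p$-element of $G$ is conjugate to an element of $A$.
\end{theoremletters}

We next turn to normal subgroups. We write $\PSL_n^{\eps}(q)$ for $\PSL_n(q)$ if $\eps=1$, and for $\op{PSU}_n(q)$ if $\eps=-1$. Let us call a simple group \emph{$p$-special} if it is either a sporadic group with non-abelian Sylow $p$-subgroups (which forces $p\leq13$), or a group $\PSL_p^\eps(q)$ where $p$ divides $q-\eps$ exactly once.

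\begin{theoremletters}\label{C}
Let $N$ be a normal subgroup of a group $G$, and let $p\geq5$ be a prime. Suppose that every $p$-element of $N$ is $B_0$-non-vanishing in $G$, and write $\overline N=N/\rad{p'}{N}$. Then:
\begin{enumerate}
\item[\emph{(1)}] $\mathbf{O}^{p'}(\overline N)=\gfit{\overline N}$.
\item[\emph{(2)}] Every composition factor of $N$ has abelian Sylow $p$-subgroups or is $p$-special.
\end{enumerate}
In particular, if no composition factor of $N$ is $p$-special, then
$$\mathbf{O}^{p'}(\overline N)=\rad{p}{\overline N}\times S_1\times\cdots\times S_k,$$
where $k\geq0$ and the $S_i$ are non-abelian simple groups with abelian Sylow $p$-subgroups.
\end{theoremletters}

Apart from the fact that $\rad{p}{\overline N}$ may be non-abelian, this is precisely the structure of a group with abelian Sylow $p$-subgroups. Thus, for $p\geq5$ and away from the $p$-special groups, Theorem \ref{C} strengthens the main result of G. Malle and G. Navarro in \cite{MN21} (see Corollary \ref{hz}). The height zero conjecture is not used in its proof. We have not determined which $p$-special groups really occur in (2). We do not treat the primes $2$ and $3$, and (2) is false for $p=2$ (see Example \ref{ex}).

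The proofs rely on the classification of finite simple groups and on the theorem of \cite{DNPST}. Two ideas come from \cite{MN21}: to use the quotients of $G$ whose characters all lie in $B_0(G)$, and to look for characters in the principal block of a simple group that are moved by a field automorphism. The latter is done there for abelian Sylow $p$-subgroups, and we need it in general (Proposition \ref{moved}). The main obstacle is that the usual source of zeros in simple groups, namely the characters of $p$-defect zero, is not available in the principal block. For groups of Lie type we use instead the unipotent characters labelled by characters of $p$-defect zero of a relative Weyl group (Proposition \ref{toral}).

\section{Preliminaries}

Throughout, $p$ is a prime and $\Irr_0(G)$ is the set of irreducible complex characters in the principal $p$-block of $G$. We write $n_p$ for the $p$-part of an integer $n$, and $g_p$, $g_{p'}$ for the $p$-part and the $p'$-part of an element $g$. We refer to \cite{Nav} for block theory, and to \cite{Car,DM,GM} for groups of Lie type.

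We start with three results from the literature.

\begin{theorem}[\cite{DNPST}]\label{dnpst}
If $x$ is non-vanishing in $G$ and has order coprime to $6$, then $x\in\fit{G}$.
\end{theorem}

\begin{theorem}[\cite{Gl}]\label{gluck}
If $R$ is a permutation group of odd order on a set $\Omega$, then some subset of $\Omega$ has trivial setwise stabiliser in $R$.
\end{theorem}

\begin{theorem}[\cite{GO}]\label{go}
Let $p\geq5$. Every non-negative integer is the size of a $p$-core partition, and every non-abelian simple group has an irreducible character of $p$-defect zero.
\end{theorem}

The following facts are standard. Recall also that $|\Irr_0(G)|>1$ if $p$ divides $|G|$, and that the principal block of a direct product consists of the products of characters in the principal blocks of the factors.

\begin{lemma}\label{blocks}
Let $N$ be a normal subgroup of a group $G$.

\emph{(a)} $\Irr_0(G/N)\subseteq\Irr_0(G)$, with equality if $N$ is a $p'$-group. If $N$ is central, then $\Irr_0(G/N)=\Irr_0(G)\cap\Irr(G/N)$.

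\emph{(b)} The characters of $N$ that lie under some member of $\Irr_0(G)$ are exactly the members of $\Irr_0(N)$.

\emph{(c)} If $Q$ is a Sylow $p$-subgroup of $N$, then $M=N\ce{G}{Q}$ is normal in $G$, and $\Irr(G/M)\subseteq\Irr_0(G)$.
\end{lemma}

\begin{proof}
For (a) and (b) see \cite[Chapter 9]{Nav}. In (c), $M$ is normal by the Frattini argument. Let $\chi\in\Irr(G/M)$ and $g\in G$. We must show that $|g^G|\chi(g)/\chi(1)\equiv|g^G|$ modulo $p$. This is clear if $g\in M$. Otherwise $g$ centralises no Sylow $p$-subgroup of $N$, so $p$ divides $|M:\ce{M}{g}|$. This index divides $|g^G|/|(gM)^{G/M}|$, and so both sides are divisible by $p$.
\end{proof}

By (a), a $B_0$-non-vanishing element remains so in every quotient. We shall use this without comment.

\begin{lemma}\label{clifford}
Let $x$ be $B_0$-non-vanishing in $G$, let $N\unlhd G$ and let $\theta\in\Irr_0(N)$. Then some $G$-conjugate of $x$ fixes $\theta$. If $x\in N$, then $\theta(x^g)\neq0$ for some $g\in G$.
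\end{lemma}

\begin{proof}
Choose $\chi\in\Irr_0(G)$ over $\theta$. Then $\chi$ is induced from the inertia subgroup of $\theta$, and $\chi_N$ is a sum of $G$-conjugates of $\theta$. Both claims follow from $\chi(x)\neq0$.
\end{proof}

The next lemma is a variant of Brauer's permutation lemma.

\begin{lemma}\label{perm}
Let $\Inn(S)\leqslant D\unlhd\Aut(S)$ and $\sigma\in\Aut(S)$. Suppose that $u\in S$ is not $D$-conjugate to $u^\sigma$. Then some $\theta\in\Irr(S)$ is not $D$-conjugate to $\theta^\sigma$. If $u$ is a $p$-element, then $\theta$ can be chosen in $\Irr_0(S)$.
\end{lemma}

\begin{proof}
Put $\theta^+=\sum_{\delta\in D}\theta^\delta$ and $\Psi(v)=\sum_\theta\theta^+(u)\overline{\theta^+(v)}$, where $\theta$ runs over $\Irr_0(S)$ if $u$ is a $p$-element, and over $\Irr(S)$ otherwise. Then $\Psi(u)>0$, because of the trivial character. On the other hand $\Psi(u^\sigma)=0$, by block orthogonality \cite[Corollary 5.11]{Nav} or by the second orthogonality relation. So some $\theta^+$ is not $\sigma$-invariant.
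\end{proof}

We end this section with what we need about groups of Lie type, for $p\geq5$. The Tits group has abelian Sylow $p$-subgroups and no outer automorphism of order $p$, so it will play no role. Every other simple group of Lie type is $S=H/\ze{H}$, where $H=\bH^F$ for a simple, simply connected algebraic group $\bH$ in characteristic $r$ and a Steinberg endomorphism $F$. Let $W$ be the Weyl group of $\bH$. If $r=p$, then $\Irr_0(S)$ consists of all irreducible characters except the Steinberg character \cite{H}.

In (L1)--(L4) we exclude the Suzuki and Ree groups, so that $F$ defines an $\mathbb{F}_q$-structure. Here $\Phi_k$ is the $k$th cyclotomic polynomial. For an $F$-stable connected reductive subgroup $\bL$ of $\bH$, we write $P_{\bL}$ for the product of the cyclotomic factors in its order polynomial, and we put $P_{\bH}=\prod_k\Phi_k^{a_k}$.

\begin{enumerate}
\item[(L1)] The $F$-stable maximal tori correspond to elements $g$ of a coset $W\phi$, with $\phi$ of order at most $3$, and $P_{\bT}$ is the characteristic polynomial of $g$. Every $F$-stable torus whose order polynomial is a power of $\Phi_k$ lies in a Sylow $\Phi_k$-torus, that is, in one with order polynomial $\Phi_k^{a_k}$. The Sylow $\Phi_k$-tori are $H$-conjugate, and their groups of $F$-fixed points are direct products of $a_k$ cyclic groups of order $\Phi_k(q)$. See \cite{BM}.

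\item[(L2)] If $\chi$ is a unipotent character and $u\in H$ is semisimple, then $\chi(u)$ is a linear combination of the multiplicities $[\chi,R_{\bT}^{\bH}(1)]$, for the $F$-stable maximal tori $\bT$ containing $u$. See \cite[Corollary 7.6]{DL}.

\item[(L3)] The degree polynomial of a unipotent character $\chi$ has the form $f_\chi=c^{-1}X^m\prod_k\Phi_k^{b_k}$, where $c$ is a positive integer involving only bad primes and $0\leq b_k\leq a_k$. We have $b_k=a_k$ if and only if $[\chi,R_{\bT}^{\bH}(1)]=0$ whenever $\Phi_k$ divides $P_{\bT}$. See \cite[Section 2.A]{BMM}.

\item[(L4)] Suppose that $r\neq p$, and let $d$ be the order of $q$ modulo $p$. Let $\bT_d$ be a Sylow $\Phi_d$-torus, $\bL=\ce{\bH}{\bT_d}$ and $W_d=\no{H}{\bL}/\bL^F$. The irreducible constituents $\chi_\varphi$ of $R_{\bL}^{\bH}(1)$ are labelled by the characters $\varphi\in\Irr(W_d)$ in such a way that, for a primitive $d$th root of unity $\zeta$,
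$$f_{\chi_\varphi}(\zeta)=\frac{\varphi(1)}{|W_d|}\cdot(P_{\bH}/P_{\bL})(\zeta)$$
up to a root of unity \cite[Theorems 3.2 and 5.24]{BMM}, \cite[Theorem 4.2]{Ma}. They all lie in the principal $p$-block \cite[Th\'eor\`eme A]{E}.

\item[(L5)] Suppose that $p$ divides $q-\eps$, and let $s$ be a $p$-element of $\GL_n^\eps(q)$. The semisimple character $\chi_s$ of $\GL^\eps_n(q)$ lies in the principal $p$-block \cite{FS}, and it is trivial on the centre if $\det s=1$. The number of irreducible constituents of its restriction to $\SL_n^\eps(q)$ is the number of central elements $z$ such that $zs$ is conjugate to $s$.
\end{enumerate}

\section{Proof of Theorem \ref{A}}

For a non-abelian simple group $S$, we let $D(S)$ be the group of inner-diagonal automorphisms if $S$ is of Lie type, and $\Inn(S)$ otherwise.

\begin{proposition}\label{moved}
Let $S$ be a non-abelian simple group whose order is divisible by $p\geq5$, and let $D=D(S)$.

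\emph{(a)} Some $\theta\in\Irr_0(S)$ is fixed by no $p$-element of $\Aut(S)\smallsetminus D$.

\emph{(b)} Some $\theta\in\Irr_0(S)$ is fixed by no $p$-element of $D\smallsetminus\Inn(S)$.
\end{proposition}

\begin{proof}
We may assume that $p$ divides $|\op{Out}(S)|$, so that $S=H/\ze{H}$ is of Lie type. We use the description of $\op{Out}(S)$ in \cite[Theorem 2.5.12]{GLS}.

We first prove (b). We may assume that $p$ divides $|D:\Inn(S)|$. Then $S=\PSL_n^\eps(q)$, and $|D:\Inn(S)|_p=(n,q-\eps)_p=p^k>1$. Let $s\in\GL_n^\eps(q)$ have each $p^k$th root of unity as an eigenvalue of multiplicity $n/p^k$. Then $\det s=1$, and $zs$ is conjugate to $s$ for exactly $p^k$ scalars $z$. By (L5) and Lemma \ref{blocks}, the constituents of $(\chi_s)_H$ form a $D$-orbit of length $p^k$ in $\Irr_0(S)$. Any of them is as required.

We now prove (a). The group $\Aut(S)/D$ has a cyclic normal Sylow $p$-subgroup, which we may assume to be non-trivial. Then $F=F_0^p$ for a Steinberg endomorphism $F_0$ of the same type as $F$, and the automorphism $\sigma$ of $S$ induced by $F_0$ generates the subgroup of order $p$ of $\Aut(S)/D$. If a $p$-element $y\notin D$ fixes $\theta$, then $\sigma\in\langle y\rangle D$, and so $\theta^\sigma$ is $D$-conjugate to $\theta$. By Lemma \ref{perm}, it is therefore enough to find $u\in H$ such that
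\begin{equation}\label{nonstable}
F_0(u)\text{ is not $\bH$-conjugate to }uz\text{ for any }z\in\ze{H},
\end{equation}
where $u$ is a $p$-element if $r\neq p$. (If $r=p$ any $u$ will do, since the Steinberg character is $\sigma$-invariant.)

Suppose that $r=p$, and write $q=p^f$, so that $p$ divides $f$. Let $k$ be the largest integer with $a_k>0$. By Zsigmondy's theorem, there is a prime $\ell$ such that $p$ has order $fk$ modulo $\ell$. Then $\ell$ divides $|H|$ but not $|\bH^{F_0}|$, and $\ell>5k>|\ze{H}|$. Let $u\in H$ have order $\ell$. If $F_0(u)$ is conjugate to $uz$, then $z=1$ by comparing orders. The class of $u$ then meets $\bH^{F_0}$ by the Lang--Steinberg theorem, which is impossible. So \eqref{nonstable} holds.

Suppose that $r\neq p$ and that $p$ divides $|\ze{H}|$. Then $H=\SL_n^\eps(q)$ with $n\geq5$, $q=q_0^p$ and $q\equiv\eps\pmod p$. Let $u\in H$ have eigenvalues $\xi,\xi^{-1},1,\ldots,1$, where $\xi$ has order $(q-\eps)_p$. The map $F_0$ raises eigenvalues to the power $\eps q_0$. Since $q_0\equiv\eps\pmod p$ and $(q_0-\eps)_p<(q-\eps)_p$, we have $\xi^{\eps q_0}\neq\xi^{\pm1}$. As $1$ is the only multiple eigenvalue, \eqref{nonstable} follows.

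Finally, suppose that $r\neq p$ and that $p$ does not divide $|\ze{H}|$. For a $p$-element $u$, only $z=1$ needs to be considered in \eqref{nonstable}. Every $F$-stable class of $\bH$ meets $H$. So it suffices to show that $\bH$ has more $F$-stable than $F_0$-stable classes of $p$-elements.

Let $\bT$ be an $F_0$-stable maximal torus in an $F_0$-stable Borel subgroup. Then $F_0$ acts on the character lattice of $\bT$ as $q_0\phi_0$, where $\phi_0$ has order at most $3$. Here $q_0>1$ is an integer or, for the Suzuki and Ree groups, an odd power of $\sqrt2$ or $\sqrt3$. The classes of $p$-elements of $\bH$ correspond to the $W$-orbits of $p$-elements of $\bT$. By counting the pairs $(w,t)$ with $t\in\bT^{wF_0}$ a $p$-element, and likewise for $F$, we see that the numbers of $F_0$-stable and of $F$-stable classes are
\begin{equation}\label{count}
\frac1{|W|}\sum_{g\in W\phi_0}|\det(q_0g-1)|_p
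\qquad\text{and}\qquad
\frac1{|W|}\sum_{g\in W\phi_0^p}|\det(q_0^pg-1)|_p .
\end{equation}
The order of $\phi_0$ is prime to $p$, so $g\mapsto g^{\#}=g_p(g_{p'})^p$ is a bijection from $W\phi_0$ onto $W\phi_0^p$. Write an eigenvalue of $g$ as $\eta\omega$, where $\eta$ has $p$-power order and $\omega$ has $p'$-order, and put $\alpha=q_0\omega$. The corresponding factors of $\det(q_0g-1)$ and $\det(q_0^pg^{\#}-1)$ are $\alpha\eta-1$ and $\alpha^p\eta-1$.

Let $v$ be an extension of the $p$-adic valuation to $\overline{\mathbb{Q}}$, with $v(p)=1$. Since $\alpha\neq1$ is a unit in an unramified extension of $\mathbb{Q}_p$, there are three possibilities.
\begin{itemize}
\item If $v(\alpha-1)=0$, then both factors are units.
\item If $v(\alpha-1)\geq1$ and $\eta\neq1$, then both have valuation $v(\eta-1)<1$.
\item If $v(\alpha-1)\geq1$ and $\eta=1$, then $v(\alpha^p-1)=v(\alpha-1)+1$.
\end{itemize}
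Since $p$ divides $|H|$, some term of the second sum in \eqref{count} is divisible by $p$. So $v(\alpha-1)\geq1$ for some eigenvalue of some $g\in W\phi_0$, and then the third possibility occurs for $g_{p'}\in W\phi_0$. Hence the second number in \eqref{count} is larger than the first, as wanted.
\end{proof}

\begin{proposition}\label{chief}
Let $M$ be a minimal normal subgroup of a group $G$ whose order is divisible by $p\geq5$. Let $x$ be $B_0$-non-vanishing in $G$ and of order coprime to $6$. Then $x_p\in M\ce{G}{M}$.
\end{proposition}

\begin{proof}
Write $y=x_p$. Suppose first that $M$ is abelian, and let $C=\ce{G}{M}$. By Lemma \ref{blocks}(c), $xC$ is non-vanishing in $G/C$, so $yC\in\rad{p}{G/C}$ by Theorem \ref{dnpst}. As $M$ is a faithful irreducible module for $G/C$ in characteristic $p$, we have $\rad{p}{G/C}=1$. Thus $y\in C$.

Now let $M=S_1\times\cdots\times S_k$ with $S_i$ non-abelian simple, and let $K=\bigcap_i\no{G}{S_i}$. A Sylow $p$-subgroup $Q$ of $M$ meets every $S_i$ non-trivially, so $M\ce{G}{Q}\leqslant K$. By Lemma \ref{blocks}(c) and Theorem \ref{dnpst}, $yK$ lies in $R=\rad{p}{G/K}$. By Theorem \ref{gluck}, some subset $\Delta$ of $\{S_1,\ldots,S_k\}$ has trivial stabiliser in $R$. Choose $\theta_i\in\Irr_0(S_i)$ so that $\theta_i$ is non-trivial exactly when $S_i\in\Delta$. By Lemma \ref{clifford}, some conjugate $y^g$ fixes $\theta_1\times\cdots\times\theta_k$, and so it stabilises $\Delta$. Since $y^gK\in R$, we deduce that $y^g\in K$, and hence $y\in K$.

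Let $K_1\unlhd G$ consist of the elements of $K$ that induce a member of $D(S_i)$ on each $S_i$. This time choose each $\theta_i$ as in Proposition \ref{moved}(a). Some conjugate of $y$ fixes all the $\theta_i$, and therefore it lies in $K_1$. Thus $y\in K_1$. If we repeat this with the characters of Proposition \ref{moved}(b), we find that a conjugate of $y$ induces an inner automorphism on each $S_i$. Hence $y\in M\ce{G}{M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $x$ be $B_0$-non-vanishing of order coprime to $6$. We may assume that $\rad{p'}{G}=1$. Then $\gfit{G}=\rad{p}{G}E$, where $E$ is the layer of $G$, and every composition factor of $\gfit{G}$ has order divisible by $p$. Fix a chief series of $G$ through $\rad{p}{G}$ and $\gfit{G}$. Let $K\unlhd G$ consist of the elements that induce an inner automorphism on each factor of the series below $\gfit{G}$. By Proposition \ref{chief}, applied to the quotients of $G$ by the terms of the series, $x_p\in K$.

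It remains to see that $K\leqslant\gfit{G}$. Clearly $E\leqslant K$, and $K$ induces inner automorphisms on $E/\ze{E}$. As $E$ is perfect, it follows that $K=E\ce{K}{E}$. A $p'$-element of $\ce{K}{E}$ stabilises a normal series of $\rad{p}{G}$, so it centralises $\rad{p}{G}$. It then lies in $\ce{G}{\gfit{G}}\leqslant\rad{p}{G}$, and is trivial. Therefore $\ce{K}{E}\leqslant\rad{p}{G}$, and the proof is complete.
\end{proof}

\section{Zeros on $p$-elements of simple groups}

We first show that a single character in the principal block vanishes on almost every kind of $p$-element.

\begin{proposition}\label{toral}
Let $p\geq5$, and let $S$ be a simple group which is alternating, or of Lie type in characteristic $r\neq p$, or has abelian Sylow $p$-subgroups. Then there exist an abelian $p$-subgroup $A$ of $S$ and $\theta\in\Irr_0(S)$ such that every $\Aut(S)$-conjugate of $\theta$ vanishes on every $p$-element that is not $S$-conjugate to an element of $A$.
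\end{proposition}

\begin{proof}
If a Sylow $p$-subgroup of $S$ is abelian, we take it as $A$, and we take $\theta=1_S$. This covers the Suzuki and Ree groups. From now on, the Sylow $p$-subgroups are non-abelian.

Let $S$ be alternating of degree $n=wp+t$, where $0\leq t<p$. Let $A$ be generated by $w$ disjoint $p$-cycles. The normaliser of $A$ in the symmetric group contains an odd permutation, so the $p$-elements that are not conjugate into $A$ are those of order at least $p^2$. By Theorem \ref{go}, there is a $p$-core $\mu$ of size $w$. Let $\lambda$ be the partition of $n$ with $p$-core $(t)$ and $p$-quotient $(\mu,\emptyset,\ldots,\emptyset)$. Then $\chi^\lambda$ lies in the principal block of the symmetric group, and no hook length of $\lambda$ is divisible by $p^2$. By the Murnaghan--Nakayama rule, $\chi^\lambda(u)=0$ for every $p$-element $u$ of order at least $p^2$. If $(\chi^\lambda)_S$ is reducible, then its two constituents differ only on permutations where $\chi^\lambda$ takes the value $\pm1$ \cite[Section 2.5]{JK}. So in any case its constituents vanish on $u$, and we let $\theta$ be one of them.

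Now let $S=H/\ze{H}$ be of Lie type, and keep the notation of (L4). Let $A_0$ be the Sylow $p$-subgroup of $\bT_d^F$, and let $A$ be its image in $S$. Put $\mathcal{K}=\{dp^i: i\geq1\}$. Recall that $p$ divides $\Phi_k(q)$ if and only if $k=d$ or $k\in\mathcal{K}$. Since $A_0$ is not a Sylow $p$-subgroup of $H$, we have $a_k>0$ for some $k\in\mathcal{K}$. The order formulas then show that $H$ is classical or one of the following, where $\eps=1$ for $d=1$ and $\eps=-1$ for $d=2$:
\begin{equation}\label{list}
\begin{array}{llll}
E_6^\eps(q), & d\in\{1,2\}, & p=5, & W_d=W(E_6);\\
E_7(q),\ E_8(q), & d\in\{1,2\}, & p\in\{5,7\}, & W_d=W;\\
E_8(q), & d=4, & p=5, & W_d=G_{31}.
\end{array}
\end{equation}
For classical groups, $W_d$ is a complex reflection group $G(m,1,w)$ or $G(m,2,w)$ with $m$ prime to $p$. (For the groups $W_d$, see \cite[Section 3]{BMM} or \cite[Section 3.5]{GM}.) In every case $W_d$ has at most one composition factor of order divisible by $p$, and that factor is non-abelian. By Theorem \ref{go} and Clifford theory, $W_d$ has an irreducible character $\varphi$ of $p$-defect zero. Let $\chi=\chi_\varphi\in\Irr_0(H)$, and write $f_\chi$ as in (L3).

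We claim that no $\Phi_k$ with $k\in\mathcal{K}$ divides $P_{\bL}$. Otherwise some $F$-stable maximal torus $\bT$ of $\bL$ has $P_{\bT}$ divisible by $\Phi_k$, and also by $\Phi_d^{a_d}$, since $\bT_d$ is central in $\bL$. If $g\in W\phi$ corresponds to $\bT$, then $g_{p'}\in W\phi$ has characteristic polynomial divisible by $\Phi_d^{a_d+1}$. This contradicts (L1).

Let $v$ be a valuation as in the previous section. For $k\neq d$, the number $v(\Phi_k(\zeta))$ is $1$ if $k\in\mathcal{K}$ and $0$ otherwise. The right-hand side of the formula in (L4) is non-zero, so $b_d=0$. Taking valuations in that formula, and using the claim and $v(\varphi(1))=v(|W_d|)$, we get
$$\sum_{k\in\mathcal{K}}b_k-v(c)=\sum_{k\in\mathcal{K}}a_k .$$
As $b_k\leq a_k$ and $v(c)\geq0$, this forces $b_k=a_k$ for all $k\in\mathcal{K}$.

Let $u\in H$ be a $p$-element which is not conjugate into $A_0$, and let $\bT$ be an $F$-stable maximal torus containing $u$. Suppose that no $\Phi_k$ with $k\in\mathcal{K}$ divides $P_{\bT}$. Then the Sylow $p$-subgroup of $\bT^F$ lies in the Sylow $\Phi_d$-torus of $\bT$, so it is conjugate into $A_0$ by (L1), a contradiction. Hence $[\chi,R_{\bT}^{\bH}(1)]=0$ by (L3). Now (L2) gives $\chi(u)=0$.

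Unipotent characters are trivial on $\ze{H}$, so $\chi$ defines a character $\theta\in\Irr_0(S)$. The automorphisms of $S$ are induced by bijective endomorphisms of $\bH$ that commute with $F$, and these permute the Sylow $\Phi_d$-tori. So the $S$-class of $A$ is $\Aut(S)$-invariant, and the result follows.
\end{proof}

It can happen that every $p$-element is conjugate into $A$ although the Sylow $p$-subgroups are non-abelian. This is the reason for the separate arguments for $\PSL_p^\eps(q)$ and $E_8(q)$ below.

\begin{proposition}\label{zero}
Let $p\geq5$, and let $S$ be a simple group with non-abelian Sylow $p$-subgroups which is not $p$-special. Then there exist $\theta\in\Irr_0(S)$ and a $p$-element $u\in S$ on which all $\Aut(S)$-conjugates of $\theta$ vanish.
\end{proposition}

\begin{proof}
If $S$ is alternating, then its degree is at least $p^2$, and we apply Proposition \ref{toral} to a $p^2$-cycle. So let $S=H/\ze{H}$ be of Lie type. We distinguish four cases.

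\smallskip
\emph{Case 1: $r=p$.} Here $\bH$ is not of type $A_1$. The set of regular unipotent elements is $\Aut(S)$-invariant, so it suffices to find a character other than the Steinberg character that vanishes on all of them. Let $u$ be regular unipotent.

Suppose that $p$ is good for $\bH$. Let $\chi$ be a unipotent character of the adjoint group, distinct from the trivial and the Steinberg characters. It restricts irreducibly to $S$, and $p$ divides $\chi(1)$. By \cite{GLL}, $\chi(u)\in\{0,1,-1\}$. Since $\chi(u)\equiv\chi(1)\pmod p$, we get $\chi(u)=0$.

If $p$ is bad, then $p=5$ and $S=E_8(q)$. The reflection character $\rho$ of $W$ forms a family by itself, so $\chi=|W|^{-1}\sum_{w\in W}\rho(w)R_{\bT_w}^{\bH}(1)$ is an irreducible character, and it is not the Steinberg character \cite[Section 13.9]{Car}. Every $R_{\bT_w}^{\bH}(1)$ takes the value $1$ on $u$ \cite[Theorem 9.16]{DL}. Hence $\chi(u)=[\rho,1_W]=0$.

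\smallskip
In the remaining cases $r\neq p$, and we keep the notation of the previous proof. We write $p^a=\Phi_d(q)_p$.

\smallskip
\emph{Case 2: $S=\PSL_p^\eps(q)$ with $p$ dividing $q-\eps$.} As $S$ is not $p$-special, $a\geq2$. Let $C=\GL_1^\eps(q)$, a cyclic group of order $q-\eps$, and let $\omega\in\Irr(C)$ have order $p$. View $\omega$ as a linear character of the Levi subgroup $C\times\GL^\eps_{p-1}(q)$ of $\GL_p^\eps(q)$. Up to sign, Lusztig induction takes it to a semisimple character $\chi_s$, where $s$ has order $p$ and has the eigenvalue $1$ with multiplicity $p-1$. By (L5), $\chi_s$ restricts irreducibly to $H$. Since $a\geq2$, the character $\omega$ is trivial on the subgroup of order $p$ of $C$, so $\chi_s$ is trivial on $\ze{H}$. We thus obtain $\theta\in\Irr_0(S)$, and its $\Aut(S)$-conjugates arise in the same way from other characters $\omega$ of order $p$.

Let $\xi\in C$ have order $p^a$, and let $u\in H$ be diagonal with entries $\xi^i$ for $|i|\leq(p-1)/2$. These are distinct, so the character formula for Lusztig induction gives $\chi_s(u)=\pm\sum_i\omega(\xi)^i$. This is $0$, because $\omega(\xi)$ is a primitive $p$th root of unity.

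\smallskip
\emph{Case 3: $S=E_8(q)$, $p=5$ and $d=4$.} Let $\chi$ be one of the cuspidal unipotent characters $E_8[\zeta_5^j]$. Its degree polynomial \cite[Section 13.9]{Car} is
$$\tfrac15X^{16}\,\Phi_1^8\Phi_2^8\Phi_3^4\Phi_4^4\Phi_6^4\Phi_7\Phi_8^2\Phi_9\Phi_{12}^2\Phi_{14}\Phi_{18}\Phi_{24},$$
while $a_4=4$ and $a_{20}=1$. Write $m_w=[\chi,R_{\bT_w}^{\bH}(1)]$ for $w\in W$. If $5$ divides $|\bT_w^F|$, then either $\Phi_4$ divides $P_{\bT_w}$, or $w$ lies in the unique class $\mathcal{C}$ of $W$ with characteristic polynomial $\Phi_{20}$. By (L3), $m_w=0$ in the first case and $m_w\neq0$ in the second, where $|\bT_w^F|_5=5$.

We check that $\chi\in\Irr_0(H)$. Let $h$ be the characteristic function of the set of $5$-regular elements. Its values depend only on semisimple parts, so by \cite[Propositions 12.2 and 12.13]{DM} we have $h=|W|^{-1}\sum_wR_{\bT_w}^{\bH}(h|_{\bT_w^F})$. As $\chi$ is unipotent and $\sum_wm_w=|W|\,[\chi,1_H]=0$, it follows that
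$$[\chi,h]=\frac1{|W|}\sum_{w\in W}\frac{m_w}{|\bT_w^F|_5}=-\frac{4}{5|W|}\sum_{w\in\mathcal{C}}m_w\neq0 .$$
Hence $\chi$ lies in the principal block \cite[Corollary 3.25]{Nav}.

The group $A_0$ is homocyclic of rank $4$, so it has $156=12\cdot13$ subgroups of order $5$. Fusion in $A_0$ is controlled by $W_4$ \cite[Proposition 5.11]{Ma}, whose order is prime to $13$. So these subgroups are not all $H$-conjugate, and some $u\in A_0$ of order $5$ lies in no torus with order polynomial $\Phi_{20}$. The same is true of its $\Aut(S)$-conjugates, and $\chi$ vanishes on all of them by (L2).

\smallskip
\emph{Case 4: all other groups.} We saw that no $\Phi_k$ with $k\in\mathcal{K}$ divides $P_{\bL}$. So $A_0$ is the Sylow $p$-subgroup of $\bT^F$ for any $F$-stable maximal torus $\bT$ of $\bL$, and in particular $A_0$ contains the Sylow $p$-subgroup of $\ze{H}$. By (L1), $A_0$ has exponent $p^a$. By Proposition \ref{toral}, it is therefore enough to find an element of order $p^{a+1}$ in $H$. Recall that $a_k>0$ for some $k\in\mathcal{K}$.

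Let $H=\SL_n^\eps(q)$, and let $e$ be the order of $\eps q$ modulo $p$. Then $n\geq ep$. The group $\GL_{ep}^\eps(q)$ has a cyclic torus of order $|(\eps q)^{ep}-1|$, which contains an element of order $p^{a+1}$. If $e>1$, this element has determinant $1$. If $e=1$, then $n>p$ by Case 2, and $\GL_p^\eps(q)$ embeds in $H$.

Let $H$ be a symplectic or spin group of rank $n$. Let $e$ be the order of $q^2$ modulo $p$, and choose $\eta=\pm1$ with $q^e\equiv\eta\pmod p$. The order formulas give $n\geq ep$, and if $n=ep$ and $H$ is of type $D_n$ or ${}^2D_n$, then its Witt type is $\eta$. So the corresponding symplectic or orthogonal group has a cyclic torus of order $q^{ep}-\eta$. The $p$-part of this number is $p^{a+1}$, and passing to $H$ does not affect elements of odd order.

Finally, let $H$ be in one of the first two rows of \eqref{list}. Then $H$ has a subsystem subgroup which is a central quotient of $\SL_6^\eps(q)$ in type $E_6^\eps$, and of $\SL_8^\eps(q)$ in types $E_7$ and $E_8$. The kernel is a $p'$-group and the dimension exceeds $p$, so we are done by the linear and unitary case.
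\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}, and some consequences}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\overline G=G/\rad{p}{G}$. The image $M$ of $\gfit{G}$ in $\overline G$ is a direct product $S_1\times\cdots\times S_k$ of non-abelian simple groups, and Proposition \ref{toral} applies to each of them. It gives abelian $p$-subgroups $A_i\leqslant S_i$ and characters $\theta_i\in\Irr_0(S_i)$. Let $A$ be the preimage of $A_1\times\cdots\times A_k$ in $G$, and let $\theta=\theta_1\times\cdots\times\theta_k$.

If $x$ is a $B_0$-non-vanishing $p$-element, then $\overline x\in M$ by Theorem \ref{A}. By Lemma \ref{clifford}, we may replace $x$ by a conjugate so that $\theta(\overline x)\neq0$. Then the $i$th coordinate of $\overline x$ is $S_i$-conjugate into $A_i$ for every $i$. Hence $x$ is conjugate into $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\rad{p'}{N}=N\cap\rad{p'}{G}$, we may identify $\overline N$ with a normal subgroup of $\overline G=G/\rad{p'}{G}$. By Theorem \ref{A}, all $p$-elements of $\overline N$ lie in $\overline N\cap\gfit{\overline G}=\gfit{\overline N}$. Conversely, $\gfit{\overline N}$ is generated by $p$-elements, because $\rad{p'}{\overline N}=1$. This proves (1).

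Suppose that $N$ has a composition factor $S$ which has non-abelian Sylow $p$-subgroups and is not $p$-special. Passing to a quotient of $G$, we may assume that $N$ contains a minimal normal subgroup $M$ of $G$ which is a direct power of $S$. Take $\theta$ and $u$ as in Proposition \ref{zero}. Every $G$-conjugate of $\theta\times\cdots\times\theta\in\Irr_0(M)$ is a product of $\Aut(S)$-conjugates of $\theta$, so it vanishes on the $p$-element $(u,1,\ldots,1)$. This contradicts Lemma \ref{clifford}, and (2) follows.

For the last assertion, let $L$ be a component of $\overline N$. Then $\ze{L}$ is a $p$-group, and $L/\ze{L}$ has abelian Sylow $p$-subgroups by (2). A prime $p\geq5$ divides the order of the Schur multiplier of a simple group only for the groups $\PSL_n^\eps(q)$ with $p$ dividing $(n,q-\eps)$ \cite[Section 6.1]{GLS}, and these have non-abelian Sylow $p$-subgroups. Thus $\ze{L}=1$, and $\gfit{\overline N}$ is the direct product of $\rad{p}{\overline N}$ and the components.
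\end{proof}

The theorem of \cite{FGS} gives a normal Sylow $p$-subgroup of $N$. The principal block gives one which is normal in the fusion system.

\begin{corollary}\label{fusion}
Let $N$ be a normal subgroup of a group $G$, let $p\geq5$, and let $P$ be a Sylow $p$-subgroup of $N$. Assume that no composition factor of $N$ is $p$-special. If every element of $P$ is $B_0$-non-vanishing in $G$, then $\no{N}{P}$ controls the $N$-fusion in $P$.
\end{corollary}

\begin{proof}
We may assume that $\rad{p'}{N}=1$. By Theorem \ref{C}, $P=\rad{p}{N}\ze{P}$. An essential subgroup of $P$ is proper and contains both $\rad{p}{N}$ and $\ze{P}$, so there is none. Now apply Alperin's fusion theorem.
\end{proof}

When $N=G$, we obtain the following characterisation.

\begin{corollary}\label{hz}
Let $p\geq5$, let $G$ be a group with no $p$-special composition factor, and let $P$ be a Sylow $p$-subgroup of $G$. Then the following conditions are equivalent:

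\emph{(i)} $P$ is abelian.

\emph{(ii)} $p$ does not divide $\chi(1)$ for any $\chi\in\Irr_0(G)$.

\emph{(iii)} $\rad{p}{G/\rad{p'}{G}}$ is abelian, and $\chi(x)\neq0$ for all $\chi\in\Irr_0(G)$ and all $x\in P$.

\noindent In particular, a non-abelian simple group which is not $p$-special has abelian Sylow $p$-subgroups if and only if no character in its principal $p$-block vanishes on a $p$-element.
\end{corollary}

\begin{proof}
We may assume that $\rad{p'}{G}=1$. The implication from (i) to (ii) is the theorem of R. Kessar and G. Malle \cite{KM}. Assume (ii). For $x\in P$ and $\chi\in\Irr_0(G)$, the value $\chi(x)$ is congruent to $\chi(1)$ modulo a prime ideal above $p$, so it is non-zero. Every irreducible character of $\rad{p}{G}$ lies under a member of $\Irr_0(G)$ by Lemma \ref{blocks}(b), so it is linear. Thus (iii) holds. Finally, (iii) implies (i) by Theorem \ref{C}.
\end{proof}

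\begin{example}\label{ex}
(1) If $S$ is a non-abelian simple group with non-trivial abelian Sylow $p$-subgroups, then all its $p$-elements are $B_0$-non-vanishing, by \cite{KM}. So $\mathbf{F}^*$ cannot be replaced by $\mathbf{F}$ in Theorem \ref{A}, and all the simple factors allowed in the last assertion of Theorem \ref{C} do occur.

(2) By \cite[Theorem 5.1]{INW}, for each prime $p$ there is a group with a non-abelian normal Sylow $p$-subgroup whose elements are all non-vanishing. So $\rad{p}{\overline N}$ need not be abelian in Theorem \ref{C}, and the first condition in Corollary \ref{hz}(iii) cannot be omitted.

(3) Let $p=2$ and let $S$ be a simple Suzuki group. The character table in \cite{Suz} shows that the Steinberg character is the only irreducible character of $S$ that vanishes on a $2$-element. So all $2$-elements of $S$ are $B_0$-non-vanishing, although its Sylow $2$-subgroups are non-abelian. Thus Theorem \ref{C}(2) does not extend to $p=2$ as it stands.
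\end{example}

\end{document}
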